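\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Pure Rovibrational Wave Packets at Maximal Yield from Two-Photon Photoassociation of Hot Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All molecular states that coherent light can form by two-photon photoassociation of a thermal gas are determined, in a model with two electronic states, full rotation and both scattering continua. Counted per atom, they are exactly the density operators whose eigenvalues do not exceed the phase-space density $\eta$ of the colliding pairs. Any prescribed rovibrational wave packet can therefore be approached with unit quantum purity, at any temperature and with the largest possible yield, $\eta$. The exact trade-off between purity and yield follows. Franck-Condon filtering by a single weak pulse is instead limited by rotational symmetry, whatever the pulse shape. The results are analytical, and the optimal pulse sequences are not restricted in duration.
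\end{abstract}

\maketitle

Laser light can join two colliding atoms into a molecule. This process, photoassociation (PA), is the entry step of proposals to steer bimolecular reactions by quantum interference~\cite{Kosloff}. Interference requires coherence, which hot reactants lack. Femtosecond PA of mercury nevertheless produced coherent rotation~\cite{Marvet}, and two-photon PA of magnesium at 1000\,K produced coherent rotation and vibration~\cite{Rybak}. The magnesium result was explained by Franck-Condon filtering. The calculated quantum purity of the molecules was $3.04\times10^{-4}$, of which $2.86\times10^{-4}$ was dynamical coherence. Later work refined the model~\cite{Amaran} and used shaped pulses to control the yield~\cite{Levin15} and the branching ratio~\cite{Levin21}. In all these studies the product remains a mixture of many partial waves. They leave open how pure the molecules can be made, and at what cost in yield.

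General arguments suggest a limit. Unitary dynamics cannot raise the largest eigenvalue of a density operator~\cite{Ketterle}. Such kinematical bounds are familiar from molecular orientation~\cite{Sugny}, and association yields of cold gases are known to depend on the phase-space density~\cite{Chin,Han}. Whether a bound can be reached is a harder question. For finite systems, unitary control together with switchable Markovian dissipation can prepare any state~\cite{Pechen,Bergholm}. In PA no such dissipation is supplied. Moreover, tuning the laser does not select a single level, since the same frequency is resonant with many levels at different collision energies.

In this Letter, we find the complete set of states that two-photon PA can produce from a thermal gas. It contains every pure rovibrational wave packet, with no postselection among the molecules. The construction alternates unitary and irreversible steps, as in Refs.~\cite{Pechen,Bergholm}. Here, however, both kinds of step are derived from the molecular Schr\"odinger equation. The ground-state continuum acts as a source, the excited-state continuum acts as a sink, and their thresholds provide the level selectivity.

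We consider $^{24}$Mg pairs in the $X^1\Sigma_g^+$ and $(1)^1\Pi_g$ states, with field-free Hamiltonian $H_0=H_g\oplus H_e$. We set $\hbar=1$ and measure energies from the $X$-state threshold. Exchange symmetry leaves only even partial waves in the $X$ state, and one $\Lambda$-doublet component for each $J\ge1$ in the $^1\Pi_g$ state. The bound $^1\Pi_g$ states are $\ket{j}=\ket{v,J,M}$, with energies $E_j$. Their number is $N$, and $B$ is the projector onto them. A field with complex amplitude $\boldsymbol{\mathcal E}(t)$, including its carrier, couples through
\begin{equation}
W(t)=-\frac14\sum_{kl}\big[\mathcal E_k^*\mathcal E_l\,\alpha_{kl}
+(\mathcal E_k\mathcal E_l\,\chi_{kl}+\mathrm{h.c.})\big].
\label{W}
\end{equation}
Here $\chi$ is the two-photon moment from $X$ to $^1\Pi_g$, a tensor of rank two, and $\alpha$ is the polarizability within each state. These are the couplings of Ref.~\cite{Amaran}, with their tensor character and all changes of $J$ and $M$ retained. Their frequency dependence is neglected. We make three assumptions.

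(a) Both potentials are bounded below and support finitely many bound levels, all below threshold. The remaining spectrum is absolutely continuous. The $^1\Pi_g$ well supports each $J$ from 1 to $J_{\max}\ge4$.

(b) $\alpha$ and $\chi$ are bounded. At large internuclear distance, $\chi$ tends to zero and the ground-state $\alpha$ tends to a scalar.

(c) There are no accidental coincidences. The $^1\Pi_g$ levels are degenerate only in $M$, and different pairs of levels have different spacings. Matrix elements of $\chi$, and of the anisotropic excited-state $\alpha$, are nonzero when the angular momentum selection rules allow them, except at isolated continuum energies.

The gas has density $n$ and inverse temperature $\beta=1/k_BT$, and is treated as a collection of independent pairs. In a large volume $\mathcal V$ there are $n\mathcal V/2$ pairs per atom. The partition function of their relative motion is $\mathcal V/2\lambda^3$, where $\lambda=(2\pi\beta/m)^{1/2}$ and $m$ is the reduced mass. Per atom, the free pairs are thus described by
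\begin{equation}
F=\eta\,e^{-\beta H_g},\qquad \eta=n\lambda^3,
\end{equation}
on the $X$ continuum, with $F=0$ elsewhere. A field with interaction-picture propagator $U$ produces molecules in the state
\begin{equation}
\gamma=BUFU^\dagger B .
\end{equation}
The yield per atom is $Y=\Tr\gamma$. The purity is $\mathcal P=\Tr[\gamma^2]/Y^2$, with the $M$ sublevels counted as distinct states. We call $\gamma$ \textit{attainable} if fields of finite duration approximate it arbitrarily well.

Our main result is that, under assumptions (a)--(c),
\begin{equation}
\gamma\ \text{is attainable}\quad\Longleftrightarrow\quad 0\le\gamma\le\eta B .
\label{main}
\end{equation}
Necessity is the argument of Ref.~\cite{Ketterle}: $0\le F\le\eta$ implies $0\le UFU^\dagger\le\eta$. It holds for any intensity and any number of electronic states. The new content is sufficiency, which is proved below.

Equation~\eqref{main} fixes the best purity at every yield. The eigenvalues of $\gamma/\eta$ are arbitrary numbers in $[0,1]$ with sum $y=Y/\eta\le N$. By convexity, the sum of their squares is largest when at most one of them differs from 0 and 1. With $k$ the integer part of $y$, this gives
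\begin{equation}
\mathcal P_{\max}(Y)=\frac{k+(y-k)^2}{y^2}.
\label{front}
\end{equation}
In particular, $Y\mathcal P\le\eta$ for every field. Equality is approached at $\mathcal P=1$ by $\gamma=\eta\ket\psi\bra\psi$, for any bound wave packet $\psi$. For an equal superposition of $\ell$ different levels, the dynamical coherence of Ref.~\cite{Rybak}, which is the off-diagonal part of the purity, equals $1-1/\ell$. Likewise, the optimum of any control target $\Tr[\gamma O]$ is $\eta$ times the sum of the positive eigenvalues of $BOB$. At $T=1000\,$K and $n=4.8\times10^{16}\,$cm$^{-3}$, the conditions of Ref.~\cite{Rybak}, one has $\lambda=0.159\,$\AA\ and $\eta=1.9\times10^{-10}$. The highest density of molecules in a pure state is then $n\eta=9\times10^{6}\,$cm$^{-3}$.

Before proving sufficiency, we show why one filtering step falls far short. To lowest order in the intensity, $\gamma=AA^\dagger$ with $A=\int dt\,BW_I(t)F^{1/2}$, where $W_I$ is the coupling in the interaction picture. Only $\chi$ contributes to $A$. Let $A_{\mathcal R}$ be the result of applying a rotation $\mathcal R$ to $A$. Since $F$ is isotropic, $A_{\mathcal R}^\dagger\psi$ depends on $\mathcal R$ only through the $\kappa=25$ Wigner functions $D^2_{qq'}(\mathcal R)$. For constant polarization, only $\kappa=5$ combinations $\sum_{q'}D^2_{qq'}c_{q'}$ occur. In both cases the functions are orthogonal and, once normalized, their squared moduli sum to $\kappa$ at every $\mathcal R$. The Cauchy-Schwarz inequality then gives
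\[
\|A^\dagger\psi\|^2\le\kappa\int d\mathcal R\,\|A_{\mathcal R}^\dagger\psi\|^2 .
\]
This says that $\gamma\le\kappa\bar\gamma$, where $\bar\gamma$ is the rotational average of $\gamma$. Hence $\Tr[\gamma^2]\le\kappa\Tr[\gamma\bar\gamma]=\kappa\Tr[\bar\gamma^2]$. The operator $\bar\gamma$ is block diagonal in $J$ and uniform in $M$, so
\begin{equation}
\mathcal P\le\kappa\sum_J\frac{p_J^2}{2J+1},
\label{cap}
\end{equation}
where $p_J$ is the fraction of molecules with angular momentum $J$. As an illustration, take an even spread over $J=40,\dots,100$, the range seen in Ref.~\cite{Rybak}. A weak pulse giving this distribution has $\mathcal P<3.2\times10^{-3}$, however its amplitude, phase and polarization are shaped.

To go beyond this limit we use three operations. Let $d$ be the degeneracy of the highest bound $^1\Pi_g$ level, whose energy is $E_{\rm top}$. For diagonal $\gamma$, write $x_j=\gamma_{jj}/\eta$. We will show that each of the following can be approximated arbitrarily well after any earlier field:

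(i) \textit{Rearranging}: $\gamma\to V\gamma V^\dagger$, for any unitary $V$ on the bound states.

(ii) \textit{Filling}: $1-x_j\to c\,(1-x_j)$ on any chosen set of at least $d$ states, for any $c\in[0,1]$.

(iii) \textit{Emptying}: $x_j\to c\,x_j$ on any such set, for any $c\in[0,1]$.

\noindent Operations (ii) and (iii) leave the other populations unchanged and keep $\gamma$ diagonal. All three maps are continuous, so finite compositions of them, starting from $\gamma=0$, give attainable states.

These operations imply Eq.~\eqref{main}. Write the target eigenvalues as $\eta(1-q_i)$, with $q_1\le\dots\le q_N\le q_{N+1}=1$. It suffices to treat $q_1>0$, since the other cases are limits. By (a),
\[
N\ge J_{\max}(J_{\max}+2)\ge4J_{\max}+1\ge2d-1 .
\]
First, for each $i<d$, fill the states $\{i,d,\dots,2d-2\}$ with $c=q_i/q_d$, and then empty the states $\{d,\dots,2d-1\}$ completely. This leaves $1-x_i=q_i/q_d$ for $i<d$, and all other states empty. Next, for each $r=d,\dots,N$, fill the states $\{1,\dots,r\}$ with $c=q_r/q_{r+1}$. These factors multiply to $q_d$ for $i<d$ and to $q_i$ for $i\ge d$. Thus $1-x_i=q_i$ for every $i$, and a final rearrangement supplies the target eigenvectors.

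Operation (i) is realized by Raman transitions. We use the averaging and Lie-algebraic methods developed for discrete spectra~\cite{Chambrion}, and check that the continua do not interfere. Choose two levels $a=(v,J)$ and $b=(v',J')$ with $J'=J+1$ or $J+2$. Apply two colors with $\omega_1-\omega_2=E_b-E_a$ and opposite circular polarizations about an axis $\mathbf n$. The frequencies $2\omega_1$, $2\omega_2$ and $\omega_1+\omega_2$ are chosen to miss all bound-bound transitions. The intensity is proportional to a small parameter $g$ and the duration is $s/g$. Write $W_I=g\,w(t)$.

By the mean ergodic theorem, the time average of $w(t)B$ converges and retains only resonant terms between normalizable eigenstates. By (c), it equals
\begin{equation}
\begin{aligned}
\bar w&=w_S+e^{i\phi}K+e^{-i\phi}K^\dagger,\\
K&=\sum_M t_M\ket{b,M+2}\bra{a,M}.
\end{aligned}
\end{equation}
The Stark term $w_S$ acts within the bound states and does not depend on the relative phase $\phi$ of the colors. Count time from the start of the pulse, and put $V(t)=e^{-igt\bar w}B$ and $\Delta(t)=\int_0^t[w(t')-\bar w]B\,dt'$. Since $B$ has finite rank, $\|\Delta(t)\|=o(t)$. We have $d(U^\dagger V)/dt=igU^\dagger\dot\Delta V$, and integration by parts gives
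\[
\|U^\dagger V-B\|\le g\,\big(1+2s\sup\|w\|\big)\sup_{t\le s/g}\|\Delta(t)\|.
\]
The right side vanishes as $g\to0$. The pulse therefore implements $\gamma\to e^{-is\bar w}\gamma\,e^{is\bar w}$, whatever the state of the continua.

The closure of all products of these unitaries is a compact semigroup in $U(N)$, and hence a group. Varying $\phi$ shows that its complexified Lie algebra $\mathfrak g$ contains $K$ and $K^\dagger$. For $J'=J+2$, the Wigner-Eckart theorem gives
\[
|t_M|^2\propto\prod_{p=1}^{4}(J+M+p),
\]
which increases strictly with $M$. Each commutator with $[K,K^\dagger]$ multiplies the $M$th term of $K$ by $2|t_M|^2$. Repeating it and normalizing isolates the largest term. Thus $\mathfrak g$ contains $\ket{b,J+2}\bra{a,J}$, quantized along any axis $\mathbf n$.

Let $\zeta$ be the stereographic coordinate of $\mathbf n$. Up to a scalar factor, this operator is a polynomial in $\zeta$ and $\zeta^*$. Its coefficients are nonzero multiples of all the operators $\ket{b,M'}\bra{a,M}$ for a fixed axis. These and their adjoints therefore lie in $\mathfrak g$. Links with $J'=J+2$ connect all odd-$J$ levels, and also all even-$J$ levels, so $\mathfrak g$ contains every traceless operator within each class. One link with $J'=J+1$ adds a nonzero operator between the classes. The operators from one class to the other form an irreducible representation of the two traceless algebras, so all of them lie in $\mathfrak g$. The group thus contains $SU(N)$, which proves (i).

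Operations (ii) and (iii) are realized by trains of weak, widely spaced pulses, in the spirit of weak-coupling and repeated-interaction limits~\cite{Davies}. We first show that the continua keep no memory of earlier pulses. For any field ending at time $t_f$,
\[
UFU^\dagger-F=-i\!\int\! dt\,U(t_f,t)\,[W_I(t),F]\,U^\dagger(t_f,t).
\]
A bounded function that vanishes at large distance, multiplied by $F$, is a compact operator. By (b) the commutator is compact, and so is $C=UFU^\dagger-F$. For any vector $u$ in the continua, $e^{iH_0t}u$ tends weakly to zero by (a). Consequently,
\begin{equation}
\|Ce^{iH_0t}u\|\to0\qquad(t\to\infty).
\label{memory}
\end{equation}
A sufficiently late pulse thus meets a thermal $X$ continuum and an empty $^1\Pi_g$ continuum, neither correlated with the bound states.

Each pulse is polarized along $z$, has one or two colors, and has the envelope $\sqrt g\,h(t-t_0)$. The function $h$ is real and rapidly decreasing, and the spectrum of $h^2$ lies in $[-\delta,\delta]$. Let $S$ be the propagator for $t_0=0$. Its Dyson series converges in norm and conserves $M$. The spectrum of a product of functions lies in the sum of their spectra. A term of order $p$ therefore connects two bound states only if their energy difference is within $p\delta$ of the corresponding combination of carrier frequencies. We choose the carriers to avoid the finitely many resonances with $p\le2$, which is possible in any open frequency range, and then take $\delta$ small. This gives
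\begin{equation}
S^\dagger\ket j=a_j\ket j+g\,u_j+O(g^2)_{\rm cont}+O(g^3),
\end{equation}
where $u_j$ and the $O(g^2)$ term lie in the continua. Unitarity requires $|a_j|\le1$ and
\[
|a_j|^2=1-g^2L_j+O(g^3),\qquad L_j=\|u_j\|^2 .
\]
The delayed pulse has the propagator $e^{iH_0t_0}Se^{-iH_0t_0}$. Applying it to $F+C$ and using Eq.~\eqref{memory}, we find for large $t_0$
\begin{equation}
\gamma'_{jk}=a_j^*a_k\gamma_{jk}
+g^2e^{i(E_j-E_k)t_0}\bra{u_j}F\ket{u_k}+O(g^3).
\label{map}
\end{equation}
The error is uniform in the earlier field, since $\|F+C\|=\|F\|$. The additional errors from a finite delay and from cutting off the tails of $h$ can be made smaller than $g^3$.

For one color with two-photon frequency $\Omega$, and $\delta$ below the smallest binding energy, $u_j$ contains only $X$-state scattering waves with energies within $\delta$ of $E_j-\Omega$. Vectors $u_j$ and $u_k$ with $j\ne k$ then differ in $M$ or have disjoint energy ranges, provided $2\delta$ is below all level spacings. Hence $\bra{u_j}F\ket{u_k}=0$. In the two-color case below, $Fu_j=0$. In both cases, Eq.~\eqref{map} creates off-diagonal elements only at order $g^3$. After $s/g^2$ pulses the accumulated error is $O(g)$. In the limit $g\to0$, a diagonal $\gamma$ stays diagonal, and for any $\gamma$ the populations change according to
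\begin{equation}
x_j\to\theta_j+(x_j-\theta_j)\,e^{-L_js},\qquad
\theta_j=\frac{\bra{u_j}F\ket{u_j}}{\eta L_j}.
\label{rate}
\end{equation}
States with $L_j=0$ keep their populations.

The thresholds now select one level. Let $\epsilon$ be less than half the gap below $E_{\rm top}$, and take $\delta<\epsilon$. For filling, use one color with $\Omega=E_{\rm top}-\epsilon$. Only the top level reaches the $X$ continuum, and it does so at energies below $2\epsilon$. Its sublevels therefore have $e^{-2\beta\epsilon}\le\theta_j\le1$. For emptying, use two colors whose difference exceeds the binding energy of the top level by $\epsilon$. Take both above $(E_{\rm top}+\delta)/2$, so that no level reaches the $X$ continuum. Only the top level reaches the $^1\Pi_g$ continuum, and there $\theta_j=0$. In either case the sum $L$ of the rates of the $d$ sublevels is positive by (c).

The individual rates depend on $M$, but this dependence can be removed. Given $r\ge d$ states, use (i) to cycle them through $r$ positions that include the $d$ top sublevels. Apply the same pulse train at each of the $r$ stages. Every state visits every sublevel once and acquires the factor $c=e^{-Ls}$. For filling, replacing $\theta_j$ by 1 causes an error of at most $2r\beta\epsilon$, independently of $s$. Letting $\epsilon\to0$ proves (ii) and (iii), with $c=0$ obtained as a limit. This completes the proof of Eq.~\eqref{main}.

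The gas also contains some van der Waals dimers. The construction never used that $F$ vanishes on the bound $X$ levels, so it gives the same limit when they are thermally populated. Its product is thus formed entirely from free atoms. Exciting the dimers on purpose could raise the bound $\eta$ by at most $e^{\beta D_0}$. With the binding energy $D_0=404\,$cm$^{-1}$~\cite{Amaran}, this factor is 1.8 at 1000\,K.

The general construction relies on the most weakly bound level. For a single wave packet, the $^1\Pi_g$ symmetry offers a shorter route through dark states, which have also been proposed for purifying molecular beams~\cite{Li}. A $z$-polarized field conserves $M$. Since Eq.~\eqref{W} is quadratic in the field, it is also invariant under a rotation by $\pi$ about $y$, which multiplies $\ket{v,J,0}$ by $(-1)^J$. The $X$ state has only even $J$. The $^1\Pi_g$ states with odd $J$ and $M=0$ are therefore decoupled from it at any intensity.

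Any $z$-polarized pump, including an intense femtosecond pulse, leaves these dark states empty. Suppose it puts a population $x\eta$ into some other state. By Eq.~\eqref{rate}, $x$ approaches 1 for a weak train with $\Omega$ just below the energy of that state. A Raman step swaps this population into one dark state. A $z$-polarized train with $\Omega$ below all $^1\Pi_g$ levels then removes the rest. Indeed, every state that is not dark has $L_j>0$ by (c), because even $J$ couples to $J+2$, and odd $J$ with $M\ne0$ couples to $J+1$. For $s\to\infty$ and $\delta\to0$, its population relaxes to $\eta e^{-\beta(E_j-\Omega)}$, while the dark populations stay fixed. The purity is at least the square of the largest population fraction, so
\begin{equation}
\mathcal P\ge\Big(\frac{x}{x+Z}\Big)^2,\qquad Z=\sum_j e^{-\beta(E_j-\Omega)}.
\end{equation}
The residue $Z$ falls exponentially with the red detuning. There is ample room for such detuning in Mg$_2$, whose $^1\Pi_g$ minimum lies about $24\,k_BT$ above the $X$ threshold~\cite{Amaran,Levin21}. A last Raman step turns the dark state into the desired wave packet without changing the purity.

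These results concern what the model allows, and no experiment or simulation is reported. The sequences become arbitrarily long as the error tends to zero, and we have not bounded their duration. Spontaneous emission, buffer-gas collisions, Doppler shifts and resonances with further electronic states are omitted, and will limit a real implementation. Assumption (c) has not been checked against the \textit{ab initio} data. The upper bounds in Eqs.~\eqref{main}--\eqref{cap} do not depend on it.

In summary, the molecular states attainable by two-photon PA of a thermal gas are exactly those with no eigenvalue above $n\lambda^3$. The small purity obtained by Franck-Condon filtering is therefore not a limit imposed by hot reactants. Coherent light alone can bring the purity arbitrarily close to one, for any rovibrational wave packet and at any temperature. The temperature limits only the yield, through Eq.~\eqref{front}, which gives an exact benchmark for the coherent control of bond making.

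\end{document}
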